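# Coherence and the ultimate resolution of overlapping pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mode projections estimate the delay between two optical pulses at the quantum limit for any degree of coherence, provided the other parameters are known. We treat any number $k$ of pulses of any smooth shape, with all arrival times, intensities, and mutual coherences unknown. For $N$ photons per pulse and a spacing $\Delta$ that can be resolved, we prove that the smallest worst-case squared timing error is, up to constant factors, $[N\sum_r\lambda_r\Delta^{2(2k-r-1)}]^{-1}$. Here $\lambda_1\ge\dots\ge\lambda_k$ are the eigenvalues of the real part of the coherence matrix. No quantum measurement does better, and a fixed number of rounds of mode projections attains the limit. The resolution ranges from $N^{-1/(2k)}$ for incoherent pulses to $N^{-1/(4k-2)}$ for in-phase coherent ones. No coherence matrix improves on the incoherent scaling, and every matrix with a singular real part is strictly worse.

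## I. Introduction

Echoes from a layered medium, multipath returns in ranging, and reflections in optical tomography all reach the detector as a train of overlapping pulses. There are usually more than two of them. Their strengths and phases are set by the object, so the observer knows these no better than the arrival times.

For two equally bright incoherent sources, Tsang, Nair, and Lu [1] showed that the quantum Fisher information (FI) about the separation stays finite as the sources merge, and that Hermite-Gauss projections extract it. The method has been carried over to the time domain [2]. With unknown, unequal intensities the information again vanishes at zero separation, although more slowly than for direct detection [3]. Reference [4] is a recent review.

The role of coherence has been disputed, largely over how photons should be counted [5]. De *et al.* [6] considered two Gaussian pulses of known centroid and intensity. They found that the FI summed over the in-phase and anti-phase channels does not depend on coherence and is attained by mode projections. They concluded that incoherent signals appear to set the ultimate limit. Later work covers losses and arbitrary photon statistics [7], and the quantum FI matrix of two partially coherent sources with nuisance parameters [8]. For more sources there are FI bounds on positions and moments, both incoherent [9] and partially coherent [10]. These are local bounds. They do not say how many photons suffice to find all the pulses, or which measurement does so without knowing the answer beforehand.

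Signal processing offers related results for additive noise. The location error in a cluster of $k$ sources grows as $\Delta^{-(2k-2)}$ for a single snapshot [11], and as $\Delta^{-(k-1)}$ when the amplitude matrix has full rank [12]. Without noise, $2k-r+1$ sensors guarantee uniqueness when that matrix has rank $r$ [13]. These results concern a fixed linear receiver and do not bound other quantum measurements.

Here we obtain matching upper and lower bounds at finite photon number, for every $k$ and every coherence spectrum, over all measurements and all estimators, biased or not. To our knowledge neither this quantum limit nor its dependence on the full spectrum has been given before. It proves the conclusion of Ref. [6] as a scaling law for any number of pulses. It also shows that, once the amplitudes are unknown, coherence can cost powers of $\Delta$.

## II. Theoretical model

Consider $k\ge2$ copies of a known normalized envelope $\psi$ with square-integrable derivatives up to order $2k-1$. We take $\psi$ real and treat complex envelopes in Sec. III. The arrival times $t_1<\dots<t_k$ lie in a known window, which we scale to $[-1,1]$. Write $\psi_s(t)=\psi(t-s)$ and $\Psi x=\sum_jx_j|\psi_{t_j}\rangle$ for $x\in\mathbb C^k$.

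The signal consists of $m$ independent shots. In each shot the field is in a coherent state of amplitude $\sqrt\nu\,\Psi Xz$. Here $0<\nu\le1$, $X$ is an unknown $k\times k$ matrix, and $z$ is a random vector with

$$
\mathbb E\,zz^\dagger=\mathbb 1,\qquad \mathbb E\,|v^\dagger z|^4\le\kappa\quad\text{for all unit vectors }v. \tag{2.1}
$$

This includes attenuated laser pulses, thermal light, and their mixtures. The coherence matrix of the pulses and the intensity operator are

$$
C=XX^\dagger,\qquad \Gamma=\Psi C\Psi^\dagger . \tag{2.2}
$$

A projection onto a normalized mode $f$ yields $\nu\langle f|\Gamma|f\rangle$ photons per shot on average.

We set $N=m\nu$ and assume $1\le C_{jj}\le4$, so that each pulse alone would deliver between $N$ and $4N$ photons. Other fixed positive bounds only change the constants in the upper bound below. As Refs. [5–7] advocate, resources are thus counted before interference. Let $\lambda_1\ge\dots\ge\lambda_k\ge0$ be the eigenvalues of $\operatorname{Re}C$.

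A *strategy* is any quantum measurement on all the shots, possibly adaptive or collective, followed by estimates $\hat t_1\le\dots\le\hat t_k$. Its error is

$$
\operatorname{err}=\max_j\min_l|t_j-\hat t_l| . \tag{2.3}
$$

Suppose the pulses are at least $\Delta$ apart and $\operatorname{err}<\Delta/2$. Then each pulse has exactly one estimate closer than $\Delta/2$, and $\operatorname{err}=\max_j|t_j-\hat t_j|$. We then say that the pulses are *resolved*.

The quantity that governs the problem is

$$
\mathcal I(\lambda)=N\sum_{r=1}^k\lambda_r\,\Delta^{2(2k-r-1)} . \tag{2.4}
$$

Below, $c$ and $K$ are positive constants that may change from line to line. They depend only on $k$, $\psi$, $\kappa$, and the number $b$ in (C). The symbol $\asymp$ means equality up to such constants. We shall prove three statements.

**(A) Attainable precision.** For $m\ge(4k)^3$ there is a strategy, made of at most $4k$ rounds of single-mode projections with photon counting, such that

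$$
\mathbb E\,\operatorname{err}^2\le K/\mathcal I(\lambda) \tag{2.5}
$$

for every source whose pulses are at least $\Delta$ apart. The strategy uses no knowledge of $\Delta$ or $C$.

**(B) Matching quantum limit.** Fix $1=\ell_1\ge\dots\ge\ell_k\ge0$ and $\Delta\le c$. Let $\mathcal S$ be the class of sources with pulses at least $\Delta$ apart and $\lambda_r\ge\ell_r$ for all $r$. If $0<\varepsilon\le\Delta/2$ and $\varepsilon^2\mathcal I(\ell)\le c$, every strategy has $\Pr(\operatorname{err}\ge\varepsilon)\ge1/4$ for some source in $\mathcal S$. That source can be taken with $\lambda_r\le K\ell_r$.

**(C) Limit for each coherence matrix.** Take any source with times in $[-1/2,1/2]$ that are at least $\Delta$ apart and satisfy $t_k-t_1\le b\Delta$. Take any integers $n_r\ge0$ with $\sum_rn_r\le k-1$. Suppose that $0<\varepsilon\le c\Delta$ and

$$
N\varepsilon^2\sum_r\lambda_r\Delta^{2(k-1+n_r)}\le c . \tag{2.6}
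$$

Then there is a neighboring source, with times $t'_j$ and amplitude matrix $MX$, such that $\max_j|t_j'-t_j|=2\varepsilon$ and $\|M-\mathbb 1\|\le K\varepsilon/\Delta$. Every strategy has $\Pr(\operatorname{err}\ge\varepsilon)\ge1/4$ for one of the two sources.

Together, (A) and (B) give the main result:

$$
\inf_{\text{strategies}}\ \sup_{\mathcal S}\ \mathbb E\,\operatorname{err}^2\asymp\frac1{\mathcal I(\ell)}\qquad\text{whenever }\Delta^2\mathcal I(\ell)\ge1 . \tag{2.7}
$$

Let $\Delta_*$ be the smallest spacing at which some strategy resolves every source in $\mathcal S$ with probability above $3/4$. By (A) and Markov's inequality, $\Delta^2\mathcal I(\ell)\ge K$ suffices. By (B) with $\varepsilon=\Delta/2$, $\Delta^2\mathcal I(\ell)\ge c$ is necessary. For large $N$, therefore,

$$
\boxed{\ \Delta_*\asymp\min_{1\le r\le k}\,(N\ell_r)^{-1/(4k-2r)}\ } \tag{2.8}
$$

where terms with $\ell_r=0$ are omitted.

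## III. Analytical results

We first construct the measurement and prove (A). We then prove (B) and (C), and finally examine incoherent, coherent, and partially coherent signals.

*Choice of modes.* We need fixed modes $f_0,\dots,f_{2k-1}$ whose overlaps with a displaced pulse are

$$
\langle f_n|\psi_t\rangle=\varphi(t)\,\zeta(t)^n , \tag{3.1}
$$

where $|\varphi|\ge c$, $|\zeta|\le1$, and $|\zeta(t)-\zeta(t')|\ge c|t-t'|$ on the window.

For the Gaussian $\psi\propto e^{-t^2/4\sigma^2}$, the Hermite-Gauss modes satisfy $\langle\mathrm{HG}_n|\psi_t\rangle=e^{-t^2/8\sigma^2}(t/2\sigma)^n/\sqrt{n!}$. The first $2k$ of them, rescaled, give (3.1) with $\zeta=t$.

For a general envelope, let $\tilde\psi(\omega)e^{i\omega t}$ be the spectrum of $\psi_t$. Choose a bounded set $E$ of positive measure on which $|\tilde\psi|\ge c$. Translation is continuous in $L^1$, so $\bigcap_{n=0}^{2k-1}(E-n\Omega)$ has positive measure for some $0<\Omega\le1$. Let $F$ be a subset of it that has positive measure and lies in an interval of unit length. Set $\tilde f_n^{\,*}=1/\tilde\psi$ on $F+n\Omega$ and zero elsewhere. Then (3.1) holds with $\zeta=e^{i\Omega t}$ and $\varphi(t)=\int_Fe^{i\omega t}d\omega$, and $|\varphi|\ge|F|\cos(1/2)$.

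Let $V$ be the span of the $f_n$ and their complex conjugates. Its dimension is $d\le4k$, and $d=2k$ for the Gaussian. For every monic polynomial $p$ of degree at most $2k-1$ with roots in the closed unit disk, (3.1) supplies a mode $f_p\in V$ with

$$
\langle f_p|\psi_t\rangle=\varphi(t)\,p(\zeta(t)),\qquad\|f_p\|\le K . \tag{3.2}
$$

*The measurement.* The timing information lies in nearly dark modes. These must be isolated from the bright ones, whose shot noise would mask them. We remove the bright modes one at a time, an idea taken from adaptive state tomography [14].

Start with $W=V$ and repeat the following round $d$ times.

1. Choose an orthonormal basis $\{e_i\}$ of $W$. Count photons in each of the modes $e_i$, $(e_i+e_j)/\sqrt2$, and $(e_i+ie_j)/\sqrt2$ with $i<j$, using $\lfloor m/d^3\rfloor$ fresh shots per mode.
2. By linear inversion, form a Hermitian estimate $\hat G$ of the compression $G$ of $\Gamma$ to $W$.
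3. Record the largest eigenvalue $\theta$ of $\hat G$ and its unit eigenvector $v$. Replace $W$ by the orthogonal complement of $v$ in $W$.

The output is $\hat\Gamma=\sum\theta_+|v\rangle\langle v|$, summed over the rounds, with $\theta_+=\max(\theta,0)$.

For positive operators define $\|f\|_G=\langle f|G|f\rangle^{1/2}$ and the metric

$$
D(G,G')=\sup_{\|f\|=1}\big|\,\|f\|_G-\|f\|_{G'}\big| .
$$

We claim that the compression $\Gamma_V$ of $\Gamma$ to $V$ obeys

$$
\mathbb E\,D(\Gamma_V,\hat\Gamma)^2\le K/N , \tag{3.3}
$$

however small its eigenvalues are.

Consider one round, conditioned on the earlier ones. Given $z$, the count in a mode $f$ is Poissonian. Put $q=\langle f|G|f\rangle\le\|G\|\le4k^2$. By (2.1), the count has mean $\nu q$ and variance at most $\nu q+\kappa\nu^2q^2\le K\nu q$. The error $\xi=\|\hat G-G\|$ therefore satisfies

$$
\mathbb E\,\xi^2\le K\|G\|/N . \tag{3.4}
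$$

Let $G^\sharp=\theta_+|v\rangle\langle v|\oplus G_\perp$, where $G_\perp$ is the compression of $G$ to the complement of $v$. If $G=0$ there are no counts and $G^\sharp=G$. Otherwise we show that

$$
D(G,G^\sharp)\le5\,\xi/\|G\|^{1/2} . \tag{3.5}
$$

If $\xi>\|G\|/4$, both seminorms of a unit vector are at most $(\|G\|+\xi)^{1/2}\le(5\xi)^{1/2}$, which gives (3.5).

If $\xi\le\|G\|/4$, then $\theta>0$ and $q=\langle v|G|v\rangle\ge\|G\|-2\xi\ge\|G\|/2$. Split a unit vector as $f=\alpha v+f_\perp$. Write $G^{1/2}f_\perp=y+u$, with $y$ parallel and $u$ orthogonal to $G^{1/2}v$. Since $\langle v|\hat G|f_\perp\rangle=0$, we have $\|y\|=|\langle v|G|f_\perp\rangle|/\sqrt q\le\xi/\sqrt q$. Also $|\sqrt\theta-\sqrt q|\le\xi/\sqrt q$. Now

$$
\|f\|_G=\|\alpha G^{1/2}v+y+u\|,\qquad \|f\|_{G^\sharp}=\big(|\alpha|^2\theta+\|y\|^2+\|u\|^2\big)^{1/2}.
$$

These differ from $(|\alpha|^2q+\|u\|^2)^{1/2}$ by at most $\xi/\sqrt q$ and $2\xi/\sqrt q$, respectively. This proves (3.5).

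Adding a common positive direct summand to both arguments does not increase $D$. Hence $D(\Gamma_V,\hat\Gamma)$ is at most the sum of (3.5) over the $d$ rounds. By (3.4), each term has mean square at most $K/N$, and (3.3) follows.

*The estimator.* For trial times $t'=(t'_1,\dots,t'_k)$ in the window, let $Q_{t'}$ project onto the modes of $V$ that are orthogonal to every $\psi_{t'_l}$. The amplitude that leaks into these modes is

$$
\mathcal L_\Gamma(t')=[\operatorname{Tr}(Q_{t'}\Gamma)]^{1/2},
$$

and it vanishes at the true times. We choose $\hat t$ to minimize $\mathcal L_{\hat\Gamma}$ to within $N^{-1/2}$, which is a form of subspace fitting [15].

Evaluating the trace in an orthonormal basis gives $|\mathcal L_{\hat\Gamma}-\mathcal L_\Gamma|\le\sqrt d\,D(\Gamma_V,\hat\Gamma)$ at every $t'$. Thus $\mathcal L_\Gamma(\hat t)\le2\sqrt d\,D(\Gamma_V,\hat\Gamma)+N^{-1/2}$, and

$$
\mathbb E\,\mathcal L_\Gamma(\hat t)^2\le K/N . \tag{3.6}
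$$

It remains to show that wrong times produce leakage. We claim that, for every $r$ and every $t'$,

$$
\mathcal L_\Gamma(t')\ge c\,\sqrt{\lambda_r}\,\Delta^{2k-r-1}\operatorname{err}, \tag{3.7}
$$

where $\operatorname{err}$ is the error (2.3) of $t'$. We may assume $\lambda_r>0$.

Because $\psi$ is real and $V$ is closed under conjugation, the matrix $\Psi^\dagger Q_{t'}\Psi$ is real and symmetric. The leakage therefore depends only on $\operatorname{Re}C$. Write $\operatorname{Re}C=YY^T$ with $Y$ real, so that $\mathcal L_\Gamma(t')=\|Q_{t'}\Psi Y\|_F$ in the Frobenius norm. The rows $y_i$ of $Y$ have norms between 1 and 2.

Let $j$ attain the maximum in (2.3). Then

$$
\prod_l|t_j-t'_l|\ge(\Delta/2)^{k-1}\operatorname{err} . \tag{3.8}
$$

If $\operatorname{err}\ge\Delta/2$, this holds because every factor is at least $\operatorname{err}$. Otherwise one factor equals $\operatorname{err}$, and the remaining trial times lie within $\Delta/2$ of the other pulses.

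Next we find a set $S$ of $r-1$ indices, not containing $j$, and a unit vector $a$ such that

$$
(Ya)_i=0\quad(i\in S),\qquad|(Ya)_j|\ge c\sqrt{\lambda_r} . \tag{3.9}
$$

This amounts to showing that $y_j$ is at distance at least $c\sqrt{\lambda_r}$ from the span of the rows in $S$.

Let $U$ be the $k\times r$ matrix of leading orthonormal eigenvectors of $YY^T$. By the Cauchy–Binet formula, its squared $r\times r$ minors sum to 1. Some set $J$ of $r$ rows therefore has $(\det U_J)^2\ge2^{-k}$. No singular value of $U_J$ exceeds 1, so

$$
Y_JY_J^T\ge\lambda_rU_JU_J^T\ge2^{-k}\lambda_r\mathbb 1 .
$$

Each row in $J$ is thus at distance at least $2^{-k/2}\sqrt{\lambda_r}$ from the span of the other rows in $J$.

If $j\in J$, take $S=J\setminus\{j\}$. If not, write $y_j=\sum_{i\in J}\alpha_iy_i+y_\perp$, with $y_\perp$ orthogonal to the rows in $J$. Since $\|y_j\|\ge1$, either $\|y_\perp\|\ge1/2$ or some $|\alpha_i|\ge1/(4k)$. Take $S=J\setminus\{i\}$, with $i$ arbitrary in the first case. The distance is then at least $\min\{1/2,\ 2^{-k/2}\sqrt{\lambda_r}/(4k)\}$. As $\lambda_r\le4k$, this proves (3.9).

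Now apply (3.2) to

$$
p(\zeta)=\prod_{l=1}^k[\zeta-\zeta(t'_l)]\prod_{i\notin S,\ i\ne j}[\zeta-\zeta(t_i)] , \tag{3.10}
$$

which has degree $2k-r$. The first product ensures $Q_{t'}f_p=f_p$. The second product and (3.9) remove every pulse except the $j$th from $\langle f_p|\Psi Ya\rangle$. Hence

$$
K\mathcal L_\Gamma(t')\ge|\langle f_p|\Psi Ya\rangle|=\big|\varphi(t_j)\,p(\zeta(t_j))\,(Ya)_j\big|\ge c\,\Delta^{k-1}\operatorname{err}\cdot\Delta^{k-r}\sqrt{\lambda_r} ,
$$

which is (3.7). Choosing the best $r$ and using (3.6) proves (A).

*Two sources that look alike.* For the converse we displace the pulses and readjust their amplitudes so that the field barely changes. The displacement generalizes the single-snapshot worst case of Ref. [11].

Write $t_j=t_1+\Delta s_j$, with $0=s_1<\dots<s_k\le b$ and gaps of at least 1. Let $w(s)=\prod_j(s-s_j)$. Choose real numbers $g_j$ with $\max_j|g_j|=1$, and let $h$ be the polynomial of degree below $k$ with $h(s_j)=g_j$.

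For small $\eta>0$, the monic polynomial $w+\eta h$ has real simple roots

$$
s'_j=s_j-\eta g_j/w'(s_j)+O(\eta^2).
$$

This follows from the implicit function theorem. It holds uniformly, because the admissible $(s,g)$ form a compact set on which $1\le|w'(s_j)|\le b^{k-1}$.

Put $t'_j=t_1+\Delta s'_j$, and let $\Psi'$ be the corresponding map. Let $M_{lj}$ be the $l$th Lagrange basis polynomial of the nodes $s'$, evaluated at $s_j$. For $\eta\le c$,

$$
\max_j|t'_j-t_j|\asymp\eta\Delta,\qquad\|M-\mathbb 1\|\le K\eta,\qquad\prod_l(t_j-t'_l)=\eta\Delta^kg_j . \tag{3.11}
$$

The last identity comes from evaluating $w+\eta h$ at $s_j$.

Interpolate the function $t\mapsto\psi_t$ at the nodes $t'_l$. Newton's remainder formula and (3.11) give, exactly,

$$
(\Psi-\Psi'M)x=\eta\Delta^k\sum_jx_jg_j\,\Phi(t_j), \tag{3.12}
$$

where $\Phi(t)$ is the divided difference of that function at $t'_1,\dots,t'_k,t$. By the Hermite–Genocchi formula [16], $\Phi(t)$ is $1/k!$ times an average of the $k$th derivative over convex combinations of these points. Therefore $\|\Phi^{(n)}(t)\|\le\|\psi^{(k+n)}\|/k!$ for $n\le k-1$.

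Let $u_r$ be real orthonormal eigenvectors of $\operatorname{Re}C$. Suppose that, for some integers $0\le n_r\le k-1$,

$$
\sum_ju_{rj}\,g_j\,s_j^{\,i}=0\qquad(0\le i<n_r,\quad 1\le r\le k). \tag{3.13}
$$

Set $x=u_r$ in (3.12) and expand $\Phi$ about $t_1$. The first $n_r$ Taylor terms cancel, leaving $\|(\Psi-\Psi'M)u_r\|\le K\eta\Delta^{k+n_r}$. Since $C\le C+C^*=2\operatorname{Re}C$, with $C^*$ the complex conjugate,

$$
\delta^2\equiv\|(\Psi-\Psi'M)X\|_F^2\le K\eta^2\sum_r\lambda_r\Delta^{2(k+n_r)} . \tag{3.14}
$$

*The quantum limit.* Compare the sources $(t,X)$ and $(t',MX)$, with the same distribution of $z$. Coherent states of amplitudes $\alpha$ and $\beta$ have an overlap of modulus $e^{-\|\alpha-\beta\|^2/2}$. The root fidelity $\mathcal F$ is jointly concave and multiplicative [17]. With Jensen's inequality, the two $m$-shot states satisfy

$$
\mathcal F\ge\Big[\mathbb E\,e^{-\nu\|(\Psi-\Psi'M)Xz\|^2/2}\Big]^m\ge e^{-N\delta^2/2}. \tag{3.15}
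$$

Their trace distance is then at most $(1-\mathcal F^2)^{1/2}\le\sqrt N\,\delta$.

Given $\varepsilon\le c_0\Delta$, with $c_0\le1/8$ a small constant, choose $\eta$ by continuity so that $\max_j|t'_j-t_j|=2\varepsilon$. Then $\eta\le K\varepsilon/\Delta$. Condition (2.6) and Eq. (3.14) make the trace distance at most $1/2$.

Both sources have gaps of at least $\Delta/2$, so no estimate has $\operatorname{err}<\varepsilon$ for both. The two success probabilities therefore sum to at most $3/2$, and one source has $\Pr(\operatorname{err}\ge\varepsilon)\ge1/4$. This is Le Cam's two-point argument. It applies whenever (3.13) has a nonzero solution $g$.

If $\sum_rn_r\le k-1$, then (3.13) consists of at most $k-1$ real homogeneous equations in $k$ unknowns. A nonzero solution exists, and (C) is proved.

For (B) we choose a source that satisfies many more of these equations. Take $t_1=0$, $s_j=j-1$, and $g_j\propto(-1)^j\binom{k-1}{j-1}$. Then $\sum_jg_jP(s_j)=0$ for every polynomial $P$ of degree at most $k-2$. Let $u_{rj}$ be the orthonormal discrete polynomials of degree $r-1$ in $s_j$. Equation (3.13) now holds with $n_r=k-r$, which turns the sum in (2.6) into that of (2.4). Set

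$$
C=\tfrac32\Big(k\,u_1u_1^T+\sum_{r\ge2}\ell_r\,u_ru_r^T\Big). \tag{3.16}
$$

Since $u_{1j}^2=1/k$, the diagonal of $C$ lies in $[3/2,3]$. The eigenvalues of $MCM^T$ differ from those of $C$ by factors $1+O(\eta)$. For $c_0$ small enough, both matrices therefore have diagonals in $[1,4]$ and eigenvalues between $\ell_r$ and $K\ell_r$.

Finally, run the construction with spacing $\Lambda\Delta$, where $\Lambda=1/(2c_0)\ge4$. For $\Delta\le c$ both sources lie in $\mathcal S$, and every $\varepsilon\le\Delta/2$ is allowed. The factor $\Lambda$ only changes constants. This proves (B).

*Nonclassical light.* In the presence of loss, the limits (B) and (C) hold for any quantum state of the illumination. We use the purification method of noisy metrology [18].

Replace $z$ by $k$ bosonic modes $\hat b_i$ per shot. Their joint state is arbitrary, and may be entangled across shots and with the observer's ancillas. We require only $\sum_{\text{shots}}\langle\hat b_i^\dagger\hat b_j\rangle=\bar n\,\delta_{ij}$. Under the two hypotheses these modes cross a passive lossy network with transfer operator $A_0=\sqrt\chi\,\Psi X$ or $A_1=\sqrt\chi\,\Psi'MX$. Now $N=\chi\bar n$, and we assume $\|A_0\|^2,\|A_1\|^2\le1/2$.

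Put $A=(1-\mu)A_0+\mu A_1$ for $0\le\mu\le1$, and let a dot denote $d/d\mu$. Define the transfer matrix $B$ to the environment by

$$
B^\dagger\dot B=-A^\dagger\dot A,\qquad B(0)=(\mathbb 1-A_0^\dagger A_0)^{1/2}.
$$

This equation preserves $A^\dagger A+B^\dagger B=\mathbb 1$. Hence $\|B^{-1}\|^2\le2$, the solution exists up to $\mu=1$, and $\|\dot B\|_F\le\|\dot A\|_F$.

The isometry $R$ obtained by stacking $A$ and $B$ obeys $R^\dagger\dot R=0$. The contributions of different photons to the derivative of the purified output state are therefore orthogonal. The squared norm of that derivative is $\bar n\|\dot R\|_F^2\le2N\delta^2$. The trace distance between the hypotheses is thus at most $\sqrt{2N}\,\delta$, and the rest of the argument is unchanged.

*Complex envelopes.* The reality of $\psi$ was used only to replace $C$ by $\operatorname{Re}C$ in the proof of (3.7). For a complex envelope, such as a chirped pulse, the same proof runs with $C=YY^\dagger$. Statements (A) and (B), and Eqs. (2.7) and (2.8), then hold with the eigenvalues of $C$, because the matrices used for (B) are real. Statement (C) holds as written.

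*Incoherent, coherent, and partially coherent signals.* For incoherent pulses we may take all $\ell_r=1$, and the optimal root-mean-square error and the resolution are

$$
\operatorname{err}\asymp N^{-1/2}\Delta^{-(k-1)},\qquad\Delta_*\asymp N^{-1/(2k)} . \tag{3.17}
$$

Statement (C) with all $n_r=0$ shows that no coherence matrix improves on this scaling in a cluster.

At the opposite extreme, $\operatorname{Re}C$ has rank one. This is the case for coherent pulses that are in phase or in anti-phase, in any pattern. Statements (A) and (C), with $n_1=k-1$, give

$$
\operatorname{err}\asymp N^{-1/2}\Delta^{-(2k-2)},\qquad\Delta_*\asymp N^{-1/(4k-2)} . \tag{3.18}
$$

The exponent $1/(4k-2)$ is also the minimax exponent for $k$-component Gaussian mixtures [19], which describe direct detection of incoherent pulses. In this sense, such coherence cancels the gain in scaling that mode projections provide.

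In between, fix $C$, let $\operatorname{Re}C$ have rank $\rho$, and let the cluster shrink. Use (A), and use (C) with $n_r=\lfloor(k-1)/\rho\rfloor$ for $r\le\rho$. The error in the resolvable regime then lies between two power laws:

$$
\Delta^{-(k-1+\lfloor(k-1)/\rho\rfloor)}\ \lesssim\ \sqrt N\operatorname{err}\ \lesssim\ \Delta^{-(2k-\rho-1)} . \tag{3.19}
$$

Here the constants also depend on $C$, and the lower bound has the two-source meaning of (C).

Both ends of (3.19) occur. The upper end is attained by (3.16). For the lower end, split the pulses into $\rho$ mutually incoherent in-phase groups of at most $\lceil k/\rho\rceil$ members. In (3.9), $S$ can then contain all the pulses outside the group of $j$. The second product in (3.10) has at most $\lceil k/\rho\rceil-1=\lfloor(k-1)/\rho\rfloor$ factors, which gives the stated exponent.

It follows that *the incoherent scaling is reached if and only if $\operatorname{Re}C$ is nonsingular.* A fully coherent signal has $\rho\le2$. For three or more pulses it is therefore strictly worse than an incoherent one, whatever the relative phases.

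For two equally bright pulses, (A) and (C) match at every value of the complex degree of coherence $\gamma=C_{12}/C_{11}$. Take delay $\tau$, eigenvalues proportional to $1\pm|\operatorname{Re}\gamma|$, and $(n_1,n_2)=(1,0)$. In the resolvable regime,

$$
\operatorname{err}^2\asymp\frac{1}{N\,[(1-|\operatorname{Re}\gamma|)\,\tau^2+\tau^4]} . \tag{3.20}
$$

The resolution crosses over from $N^{-1/4}$ to $N^{-1/6}$ as $1-|\operatorname{Re}\gamma|$ falls to about $N^{-1/3}$.

This is consistent with the constant FI of Ref. [6], which concerns the delay alone when everything else is known. The dark anti-phase channel measures, to leading order, the product of the delay and the field amplitude. That product fixes the delay only if the amplitude is calibrated. Moreover, the coherence matrices of the in-phase and anti-phase channels sum to a diagonal matrix, so recording both channels returns one to the incoherent case.

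## IV. Concluding remarks

When nothing is known about the amplitudes, the quantum limit to the timing of $k$ overlapping pulses is given by Eqs. (2.7) and (2.8). It depends on coherence through $k$ eigenvalues. Each eigenvalue that vanishes costs one further power of the spacing in the worst case. A single sequence of mode projections attains the limit for all spacings and spectra, and for Gaussian pulses it involves only superpositions of the first $2k$ Hermite-Gauss modes. Collective measurements cannot improve the scaling, and neither can nonclassical illumination through a lossy medium.

The bounds are sharp in $N$, $\Delta$, and the spectrum. We have not optimized the constants, which depend on $k$ and on the pulse shape. The attainability proof assumes that both are known, and that the projections are free of crosstalk and dark counts. Within these assumptions, the results suggest a practical rule: randomizing the relative phases of the pulses from shot to shot, where this is possible, secures the best scaling available.
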